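\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\gp{\mathfrak{p}}
\def\pf{\noindent{\it Proof. }}
\def\rmk{\noindent{\it Remark. }}
\def\done{\hfill$\square$\medskip}

\title{The equations $x^5+y^5=dz^p$ and Frobenius at $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short common proof of the theorems of Billerey and Dieulefait on the equation $x^5+y^5=dz^p$, for $d=2^\alpha3^\beta5^\gamma$ with $\alpha\ge2$, for $d=7$ and for $d=13$. After a twist, the fifth coefficient of the associated newform satisfies a congruence that does not depend on the solution, and this does most of the elimination. The proof applies to every prime $p\ge11$ not dividing $d$. It also covers $d=3$, without Hilbert modular forms.
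\end{abstract}

\section{Introduction}

Fix an integer $d\ge1$ and a prime $p$. An integer solution $(a,b,c)$ of $x^5+y^5=dz^p$ is called \emph{primitive} when $a$ and $b$ are coprime, and \emph{non-trivial} when $c\neq0$. Extending~\cite{Bil07}, Billerey and Dieulefait~\cite{BD10} proved that there is no such solution in the following cases:
\begin{itemize}
\item $d=2^\alpha3^\beta5^\gamma$ with $\alpha\ge2$, and $p\ge13$;
\item $d=7$ and $p\ge13$;
\item $d=13$ and $p\ge19$.
\end{itemize}
They use Darmon's Frey curve
\begin{equation}\label{eq:W}\tag{$\star$}
y^2=x^3-5(a^2+b^2)x^2+5\,\frac{a^5+b^5}{a+b}\,x,
\end{equation}
and discard well over a hundred newforms, of levels up to $5200$, with the help of seven auxiliary primes. Their method leaves $d=3$ open. That case was partly solved in~\cite{DF14} and completed in~\cite{BCDF19}, by means of two further Frey curves and Hilbert modular forms over $\Q(\sqrt5)$.

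We keep the curve~\eqref{eq:W}, but examine it at the bad prime $5$. If $5\nmid a+b$, it has good reduction over $\Q_5(\zeta_5)$, and the reduced curve is the same for all $(a,b)$. A quartic twist then lowers the level and turns this into the congruence $a_5^2+2a_5+5\equiv0$, which excludes every newform in question. If $5\mid a+b$, a quadratic twist has prescribed Atkin--Lehner signs, and very few newforms have them. For the infinite family of values of $d$, the level divides $30$ and no auxiliary prime is needed. In the other cases the level is at most $520$, and only six conjugacy classes of newforms in all need an auxiliary prime.

Several ingredients have precedents. Bad primes are used, through the action of inertia, in~\cite{BS04} and \cite[\S3]{BCDF19}, and prescribed inertial types serve to shorten computations in~\cite{BCDF22}. The proof of \cite[Prop.~1]{BCDF19} uses the twist by $-1$ and a sign at $3$. Twisting a newform to lower its level is classical~\cite{AL78}, and our use of auxiliary primes is a small instance of the method of~\cite{BD10}. The additional point here is to compare Frobenius at $5$, and not only inertia.

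No result of~\cite{Bil07} or~\cite{BD10} is assumed. We use the standard local theory of elliptic curves~\cite[Ch.~IV--V]{Sil94}, the Hecke eigenvalues listed in \S\S\ref{s:appl}--\ref{s:three}, and the general theorems collected in the next statement. Write $\varepsilon$ for the quadratic character modulo $5$. Frobenius elements are arithmetic.

\begin{prop}\label{prop:mod}
Let $p\ge11$. Let $E/\Q$ be an elliptic curve with a rational point of order $2$, semistable at $p$, whose minimal discriminant has $p$-adic valuation divisible by $p$. Let $\chi:(\Z/5\Z)^\times\to\overline{\F}_p^\times$ be a character, put $\rho=E[p]\otimes\chi$, and let $N$ be the prime-to-$p$ conductor of $\rho$. There exist a newform $f$ of weight $2$, level $N$ and character $\chi^2\in\{1,\varepsilon\}$, with coefficients $a_n$, and a prime $\gp\mid p$ of $\overline{\Q}$, with the following properties.
\begin{enumerate}
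\item For each prime $q\nmid pN$, the trace of $\rho(\mathrm{Frob}_q)$ is $a_q$ modulo $\gp$.
\item For each prime $\ell\,\|\,N$, the restriction of $\rho$ to a decomposition group at $\ell$ has a unique unramified quotient of dimension one. Frobenius acts on it by $a_\ell$ modulo $\gp$.
\end{enumerate}
\end{prop}

\pf No elliptic curve over $\Q$ has a rational cyclic isogeny of degree $2p$ \cite{Maz78,Ken82}. So $E[p]$ is irreducible, and absolutely irreducible because it is odd. The representation $\rho$ is modular~\cite{BCDT01}, and its Serre weight is $2$ \cite[\S2.9]{Ser87}. The level-lowering theorem \cite{Rib90,Dia95} says that, for $p\ge5$, an irreducible modular representation arises from a newform with Serre's level, weight and character. This gives $f$ and (1). For $\ell\,\|\,N$, the $\gp$-adic representation of $f$ has, locally at $\ell$, an unramified quotient of rank one on which Frobenius acts by $a_\ell$. This holds whether or not the character is ramified at $\ell$ \cite[Th.~3.1(e)]{DDT95}. Reducing modulo $\gp$ gives (2), the quotient being unique because $\rho$ is ramified at $\ell$.
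\done

\section{Description of the argument}\label{s:method}

In this section, either $d=2^\alpha3^\beta5^\gamma$ with $\alpha\ge2$, or $d\in\{3,7,13\}$. We suppose that $p\ge11$, that $p\nmid d$, and that $(a,b,c)$ is a non-trivial primitive solution. Put
\[
s=a+b,\qquad u=a^2+b^2,\qquad \phi=u^2-abu-a^2b^2.
\]
Then $\phi$ is odd, and
\begin{equation}\label{eq:id}
s\phi=dc^p\neq0,\qquad 4\phi=5u^2-s^4.
\end{equation}
As $u\equiv2a^2\pmod s$, no odd prime divides both $s$ and $u$. Hence $s$ and $\phi$ are coprime outside $5$, and
\[
v_5(\phi)=1\ \text{ if }5\mid s,\qquad \phi\equiv1\pmod5\ \text{ if }5\nmid s.
\]
If one of the primes $\ell=3,7,13$ divides $d$, then it divides $s$, because $x\mapsto x^5$ is injective on $\F_\ell$.

Let $\delta=-1$ if $ab\equiv2\pmod4$, and $\delta=1$ otherwise. We work with the quadratic twist of~\eqref{eq:W} by $5\delta$, namely
\begin{equation}\label{eq:E}
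E:\quad y^2=x^3-\delta ux^2+\frac{\phi}{5}\,x=x\left(\Big(x-\frac{\delta u}{2}\Big)^2-\frac{s^4}{20}\right).
\end{equation}
This equation has discriminant $\Delta=2^45^{-3}s^4\phi^2$. The first lemma is routine; compare \cite[\S2]{Bil07}.

\begin{lem}\label{lem:red}
The curve $E$ has the following properties.
\begin{enumerate}
\item At each prime $\ell\nmid10$, it is semistable and~\eqref{eq:E} is minimal.
\item At each odd prime $\ell\mid s$, including $\ell=5$, it has multiplicative reduction and~\eqref{eq:E} is minimal. The reduction is split exactly when $(\frac{\delta}{\ell})=1$.
\item If $4\mid s$, it is semistable at $2$, with minimal discriminant of valuation $4v_2(s)-8$. If $8\mid s$, the reduction is split multiplicative.
\item If $s$ is odd, its conductor exponent at $2$ is $3$ for $\delta=1$, and $2$ for $\delta=-1$.
\end{enumerate}
\end{lem}

\pf (1) If the cubic in~\eqref{eq:E} had a triple root modulo $\ell$, then $\ell$ would divide $u$ and $\phi$. By~\eqref{eq:id} it would divide $s$ as well, which is impossible.

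(2) The reduced equation is $y^2=x(x-\delta a^2)^2$. The tangents at its node have slopes $\pm a\sqrt\delta$.

(3) Here $\delta=1$ and $u\equiv2\pmod8$. Setting $x=4X+u/2$ and $y=8Y+4X$ gives
\[
Y^2+XY=X^3+\frac{u-2}{8}X^2-\frac{s^4}{2^6\cdot5}X-\frac{us^4}{2^9\cdot5}.
\]
This equation is $2$-integral, its invariant $c_4$ is a $2$-adic unit, and its discriminant is $2^{-12}\Delta$. If $8\mid s$, then $u=2a^2+s(s-2a)\equiv2\pmod{16}$, so it reduces to $Y(Y+X)=X^3$.

(4) Put $A=-\delta u$ and $B=\phi/5$. As $ab$ is even, we have $A\equiv-\delta$ and $B\equiv1-ab\equiv\delta\pmod4$. Replacing $(x,y)$ by $(x+1,y+1)$ gives
\[
y^2+2y=x^3+(A+3)x^2+(2A+B+3)x+(A+B).
\]
Its reduction is $y^2=x^3$, and its constant term is divisible by $4$. The usual invariants satisfy $b_6\equiv4$ and $b_8\equiv(3-\delta)^2\pmod8$. Tate's algorithm therefore gives type III for $\delta=1$ and type IV for $\delta=-1$. Since $v_2(\Delta)=4$, the conductor exponents are $3$ and $2$.
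\done

The next lemma is the main observation.

\begin{lem}\label{lem:five}
Suppose that $5\nmid s$. There is a character $\chi$ modulo $5$, of order $4$, such that $E[p]\otimes\chi$ has conductor exponent $1$ at $5$. Some Frobenius element at $5$ acts on this representation with characteristic polynomial $X^2+2X+5$.
\end{lem}

\pf The totally ramified extension $L=\Q_5(\zeta_5)$ has a uniformizer $\varpi$ with $\varpi^4=-5$. Setting $x=X/\varpi^2$ and $y=Y/\varpi^3$ in~\eqref{eq:E} gives
\[
Y^2=X^3-\delta u\varpi^2X^2-\phi X.
\]
Since $\phi\equiv1\pmod5$, this reduces to the elliptic curve $Y^2=X^3-X$, which has $8$ points over $\F_5$. A Frobenius element of $L$ thus acts on $E[p]$ with characteristic polynomial $X^2+2X+5$. It is also a Frobenius element of $\Q_5$, and every character modulo $5$ is trivial on it.

Inertia at $5$ acts on $E[p]$ through $\mathrm{Gal}(L/\Q_5)=(\Z/5\Z)^\times$ with determinant $1$, hence as $\chi\oplus\chi^{-1}$ for some $\chi$. Its image has order $12/\gcd(12,v_5(\Delta))=4$ \cite[\S5.6]{Ser72}, so $\chi$ has order $4$. On $E[p]\otimes\chi$ it therefore acts as $\varepsilon\oplus1$.
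\done

\begin{prop}\label{prop:main}
There exist a newform $f$ of weight $2$ and level $N$, and a prime $\gp\mid p$, such that
\[
N\mid30\quad\text{if }d=2^\alpha3^\beta5^\gamma,\ \alpha\ge2,\qquad N\in\{10d,20d,40d\}\quad\text{if }d\in\{3,7,13\},
\]
and such that one of the following holds.
\begin{enumerate}
\item[\rm(I)] The character of $f$ is $\varepsilon$, and $a_5^2+2a_5+5\equiv0\pmod\gp$.
\item[\rm(II)] The character of $f$ is trivial, and:
\begin{enumerate}
\item[\rm(a)] for each prime $\ell\,\|\,N$, we have $a_\ell=1$ if $N\ne20d$, and $a_\ell=(\frac{-1}{\ell})$ if $N=20d$;
\item[\rm(b)] for $q\in\{3,7\}$ with $q\nmid N$, the coefficient $a_q$ is congruent modulo $\gp$ to a non-zero even integer of absolute value at most $q+1$.
\end{enumerate}
\end{enumerate}
\end{prop}

\pf Take $\chi$ as in Lemma~\ref{lem:five} if $5\nmid s$, and $\chi=1$ if $5\mid s$. For $\ell\nmid10$, the valuation $v_\ell(\Delta)$ equals $2v_\ell(dc^p)$ or $4v_\ell(dc^p)$. In particular $p\mid v_p(\Delta)$, and Proposition~\ref{prop:mod} provides $f$.

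We first find $N$. By the theory of the Tate curve, a multiplicative prime $\ell\ne p$ divides the conductor of $E[p]$ if and only if $p$ does not divide the valuation of the minimal discriminant, and then it divides it once. At an additive prime, $E[p]$ and $E$ have the same conductor exponent, since $p\ge5$. Thus only primes dividing $10d$ occur in $N$, and the odd ones occur at most once. If $4\mid d$, then $4\mid s$, and Lemma~\ref{lem:red}(3) gives $N\mid30$. If $d\in\{3,7,13\}$, there are three primes to consider.
\begin{itemize}
\item We have $d\mid N$, since $v_d(\Delta)\equiv4\pmod p$.
\item We have $5\mid N$. For $5\nmid s$ this is Lemma~\ref{lem:five}. For $5\mid s$, equation~\eqref{eq:id} gives $v_5(s)\equiv-1\pmod p$, so that $v_5(\Delta)=4v_5(s)-1\equiv-5\pmod p$.
\item If $s$ is even, then $v_2(s)$ is a positive multiple of $p$, and $v_2(N)=1$ by Lemma~\ref{lem:red}(3). If $s$ is odd, then $v_2(N)$ is given by Lemma~\ref{lem:red}(4).
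\end{itemize}
This proves the assertion on $N$, and shows that $N=20d$ exactly when $\delta=-1$.

If $5\nmid s$, then $a_5$ modulo $\gp$ is an eigenvalue of every Frobenius element at $5$, by Proposition~\ref{prop:mod}(2). Lemma~\ref{lem:five} gives (I).

Suppose that $5\mid s$. A prime $\ell\,\|\,N$ divides $s$, and $E$ has multiplicative reduction there. Frobenius acts on the unramified quotient of $E[p]$ by $1$ if the reduction is split, and by $-1$ otherwise. Also $a_\ell=\pm1$, since $f$ has trivial character. So (a) follows from Proposition~\ref{prop:mod}(2) and Lemma~\ref{lem:red}(2),(3).

In (b), the trace of Frobenius on $E[p]$ is $\pm(q+1)$ if the reduction at $q$ is multiplicative. If it is good, the trace of the reduced curve is even because of the $2$-torsion point, and has absolute value at most $2\sqrt q$. It remains to see that this curve is ordinary. The Hasse invariant of $y^2=x^3+Ax^2+Bx$ is $A$ in characteristic $3$, and $A(A^2-B)$ in characteristic $7$. In our case
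\[
A=-\delta(a^2+b^2),\qquad 20(A^2-B)=15u^2+s^4\equiv u^2+s^4\pmod7.
\]
As $-1$ is not a square modulo $3$ or $7$, neither invariant vanishes.
\done

\section{Applications to the equation}\label{s:appl}

We dispose of case (I) for all our values of $d$ at once. There is no newform of weight $2$ and character $\varepsilon$ at level $5$, $10$ or $15$. At each remaining level, the characteristic polynomial of $U_5$ on $S_2^{\mathrm{new}}(N,\varepsilon)$ has the shape $X^nQ_N(X+5/X)$, with $Q_N$ of degree $n$ as follows.\footnote{The polynomials $Q_N$ were computed by hand from Brandt matrices. To reproduce the characteristic polynomial in {\tt pari/gp}, use {\tt charpoly(mfheckemat(mfinit([N,2,5],0),5))}. These spaces, and the newforms with trivial character used below, are tabulated in~\cite{LMFDB}. The first three rows are also checked directly in \S\ref{s:three}.}
\[
\begin{array}{r|l|r}
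N&Q_N(T)&Q_N(-2)\\ \hline
30&T+4&2\\
60&T-2&-4\\
120&T-4&-6\\ \hline
70&T^2-4T-2&10\\
140&(T-2)(T+4)&-8\\
280&(T-4)(T^3-10T+8)&-120\\ \hline
130&T^3-7T-4&2\\
260&T^3-16T-16&8\\
520&(T-4)(T^3-16T+16)&\\
&\quad{}\times(T^5+4T^4-23T^3-96T^2+80T+400)&-2^7\cdot3^3\cdot5
\end{array}
\]
In case (I) we have $a_5+5/a_5\equiv-2\pmod\gp$, and so $p\mid Q_N(-2)$. No entry of the last column has a prime factor larger than $5$. \emph{From now on, $f$ therefore has trivial character and satisfies conditions {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:main}.} Newforms are counted up to Galois conjugacy.

\subsection{The family $d=2^\alpha3^\beta5^\gamma$}

This case uses only the first row of the table.

\begin{thm}
Let $\alpha\ge2$ and $\beta,\gamma\ge0$. For every prime $p\ge11$, the equation $x^5+y^5=2^\alpha3^\beta5^\gamma z^p$ has no non-trivial primitive solution.
\end{thm}

\pf There are two newforms with trivial character and level dividing $30$. The one of level $15$ has $a_3=-1$, and the one of level $30$ has $a_5=-1$. Both violate~(a).
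\done

\subsection{The case $d=7$}

\begin{thm}
For every prime $p\ge11$, the equation $x^5+y^5=7z^p$ has no non-trivial primitive solution.
\end{thm}

\pf The only newform of level $70$ has $a_5=-1$, and both newforms of level $140$ have $a_5=a_7$. These violate (a). At level $280$ there are two newforms with $a_5=1$, and their coefficients $a_3$ are the roots of
\[
(X+3)(X^2-X-4).
\]
By (b), $p$ divides the value of this polynomial at $-4$, $-2$, $2$ or $4$. These values are $-16$, $2$, $-10$ and $56$, which contradicts $p\ge11$.
\done

\subsection{The case $d=13$}

\begin{thm}
For every prime $p\ge11$ other than $13$, the equation $x^5+y^5=13z^p$ has no non-trivial primitive solution.
\end{thm}

\pf Condition (a) now says that $a_\ell=1$ for all $\ell\,\|\,N$. Exactly one newform satisfies it at each of the levels $130$, $260$ and $520$. Their labels in~\cite{LMFDB} are 130.2.a.b, 260.2.a.b and 520.2.a.b. The first and the last have $a_7=0$, contrary to (b). For the second, $a_3$ is a root of
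\[
X^3-2X^2-8X+12.
\]
The values of this polynomial at $-4$, $-2$, $2$ and $4$ are $-52$, $12$, $-4$ and $12$. None is divisible by $p$, again contrary to (b).
\done

\section{The case $d=3$ and the limits of the argument}\label{s:three}

For $d=3$, the paper~\cite{BD10} gives a criterion to be tested separately for each prime $p\ge17$. Its conclusion follows unconditionally from what precedes. The statement below is contained in \cite[Th.~1]{BCDF19}, which also treats $p\le7$.

\begin{thm}
For every prime $p\ge11$, the equation $x^5+y^5=3z^p$ has no non-trivial primitive solution.
\end{thm}

\pf The newform of level $30$ violates (a), and there is no newform of level $60$ with trivial character. There are two of level $120$. One has $a_5=-1$, contrary to (a). The other has $a_7=0$, contrary to (b).
\done

\rmk Let $A$ and $B$ be integers with $5\nmid B$, and let $C_{A,B}$ be the curve $y^2=x^3+Ax^2+(B/5)x$. The substitution in Lemma~\ref{lem:five} shows that $C_{A,B}$ reduces over $\Q_5(\zeta_5)$ to $Y^2=X^3-BX$. The trace of Frobenius of this reduction is $-2$, $-4$, $4$, $2$ for $B\equiv1,2,3,4\pmod5$ respectively.

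The curves $C_{5,32}$, $C_{1,-1}$ and $C_{1,8}$ have conductors $150$, $300$ and $600$. Twisting their newforms by a quartic character modulo $5$ gives newforms of character $\varepsilon$ and levels $30$, $60$ and $120$, with $a_5+5/a_5$ equal to $-4$, $2$ and $4$. The three new spaces have dimension $2$, so this recovers the first three rows of the table.

The same computation explains why $d=3$ can be handled over $\Q$. The one curve that survives the arguments over $\Q$ in \cite[Prop.~1]{BCDF19} is $y^2=x^3-x^2-333x-2088$, which is isomorphic to $C_{-1,-1}$. Inertia at $5$ does not distinguish it from the Frey curve. However, its reduction over $\Q_5(\zeta_5)$ has $4$ points instead of $8$.

\medskip

The argument cannot remove a newform that comes from an actual solution. For $d=1$, the solution $(1,0,1)$ gives a newform of level $40$ with $a_5^2+2a_5+5=0$. The solution $(1,1,1)$ causes the same difficulty for $d=2$. We make no claim about these two equations.

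\end{document}
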